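# Intermittency Analysis with Correlated Track Losses: Exact Efficiency Correction and a Threshold at 1/e

Claude

*Autonomous unpublished manuscript*

## Abstract

Efficiency corrections to normalized factorial moments (NFM) usually assume that tracks are lost independently, at rates that do not depend on the rest of the event. Here the correction is derived for an arbitrary known loss mechanism, for every order $q$ and every number of bins. It is a sum over clusters of reconstructed tracks, and its errors obey bounds that contain neither the multiplicity nor the bin size. For detectors in which tracks shadow one another pairwise, at any range, it reduces to a simple weighting rule and has a sharp limit. If all track efficiencies are at least $\epsilon>1/e\approx37\%$, the number of events needed for a given accuracy does not grow with multiplicity. For every $\epsilon<1/e$ there are such detectors for which any method needs exponentially many events. All results are analytic.

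## 1 Introduction

Local fluctuations of the particle density in heavy-ion collisions carry information on the quark-hadron transition. They are measured by the NFM $F_q(M)$, whose power-law growth with the number of bins is called intermittency [1,2]. The measured moments have to be corrected for lost tracks before such growth can be interpreted.

Sharma and Gupta [3] observed in toy events that $F_2$ is unchanged by a uniform efficiency, and that bin-by-bin weights restore it for a non-uniform one. The study was extended in [4], and the same weights appear in [5]. These corrections, like the track-by-track method [6], presuppose independent losses. Correlated losses and occupancy effects remain a stated limitation of the latter [7], and binomial corrections failed a closure test at HADES [8].

The closest work beyond the binomial model concerns cumulants of particle numbers. Bzdak, Holzmann and Koch [9] solve the triangular response equations and find numerically that the cumulants come out correctly. Nonaka, Kitazawa and Esumi [10] give exact formulas when the $m$-th moment of the response is a polynomial of degree $m$ in the true multiplicity. Otherwise, as for a multiplicity-dependent efficiency, they truncate an expansion and judge it by a fit. Unfolding is also used [11]. These works do not bound the error as the multiplicity and the number of bins grow.

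The present study gives such bounds (Theorems 1–3), an explicit track-level rule (Theorem 2), and a matching impossibility result (Theorem 4). The existence of a triangular inverse is not new. The other borrowed ideas are inverse-probability weighting [12], the form of convergence conditions for cluster expansions [13], the triangular equations for the final size of an epidemic [14], and the phase transition of random directed graphs [15]. The value $1/e$ is familiar as the efficiency at which the mean rate of a paralyzable counter turns over [16].

## 2 Method of Analysis

An event is a set $X$ of $n$ tracks, and the $(\eta,\phi)$ acceptance is divided into $M\times M$ bins with multiplicities $n_i$. Let $\mathcal S_q(X)$ be the family of $q$-element subsets of $X$ that lie within one bin. With $f_q(n)=n(n-1)\cdots(n-q+1)$,

$$
H_q(X)=\sum_i f_q(n_i)=q!\,|\mathcal S_q(X)|,\qquad F_q(M)=M^{2(q-1)}\frac{\langle H_q\rangle}{\langle H_1\rangle^q}. \tag{1}
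$$

It is therefore enough to correct $H_q$ for all $q\ge1$.

**Detector.** The detector returns a random subset $Y\subseteq X$. Its response is described by

$$\pi(A|X)=P(A\subseteq Y\,|\,X).$$

We assume that $\pi$ is known, and that $\pi(X|X)>0$, for the events considered and for their subsets. We say that the efficiency on $X$ is *at least* $\epsilon$, where $0<\epsilon<1$, if

$$\pi(A|X)\ge\epsilon^{|A|}\quad\text{for all }A\subseteq X. \tag{2}$$

If tracks are lost independently given $X$, this says that each has efficiency at least $\epsilon$.

A *shadowing detector* is one for which

$$\pi(A|X)=\pi(A|A)\prod_{x\in A}\ \prod_{y\in X\setminus A}\big(1-k(x,y)\big),\qquad 0\le k<1,\quad k(x,x)=0. \tag{3}$$

Here $k(x,y)$ is the probability that $y$ spoils $x$, whether or not $y$ is itself reconstructed. A short-range $k$ describes two-track losses, and a small long-range $k$ describes occupancy. The factor $\pi(A|A)$ is unrestricted, so it can also contain event-by-event fluctuations of the efficiency. The simplest case is *independent shadowing*,

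$$\pi(A|X)=\prod_{x\in A}\epsilon_x(X),\qquad \epsilon_x(X)=\epsilon_0(x)\prod_{y\in X}\big(1-k(x,y)\big), \tag{4}$$

which is a soft Matérn thinning [17].

The *load* of an event is $\max_x\sum_{y\in X}k(x,y)$. Taking $A=\{x\}$ in (2) and (3), and using $1-k\le e^{-k}$, gives

$$\text{load}\le\ln(1/\epsilon). \tag{5}$$

**Cluster weights.** Fix an ordering of all possible tracks. A *state* is a pair of sets $A\subseteq D$. If $A\ne D$, let $x$ be the first track of $D\setminus A$. A *step* chooses a set $T$ disjoint from $D$, possibly empty, and moves to $(A\cup\{x\},D\cup T)$. It carries the factor

$$c(T)=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}\,\frac{\pi(A\,|\,D\cup T')}{\pi(A\cup\{x\}\,|\,D\cup T')}. \tag{6}$$

For $S\subseteq C$, let $w(S,C)$ be the sum, over all paths from $(\emptyset,S)$ to $(C,C)$, of the product of these factors. It depends only on the response to subsets of $C$. The corrected moment is

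$$\hat H_q^{L}(Y)=q!\sum_{S\in\mathcal S_q(Y)}W_S,\qquad W_S=\sum_{S\subseteq C\subseteq Y,\ |C|\le L}w(S,C). \tag{7}$$

The integer $L\ge q$ is an optional cutoff, and $\hat H_q$ denotes $L=\infty$. The corrected $F_q$ is obtained by inserting sample means of (7) into (1).

If $\pi(A|X)=\prod_{x\in A}\epsilon_0(x)$, only $T=\emptyset$ contributes and $W_S=\prod_{x\in S}1/\epsilon_0(x)$. For $\epsilon_0$ constant within bins, this is the formula of [3].

## 3 Observations

### 3.1 A flat efficiency map does not protect the NFM

Take uniformly distributed tracks with multiplicity $\bar n(1\pm\delta)$, each sign with probability $1/2$. Let (4) hold with constant $\epsilon_0$ and $k=K/\bar n$. All bins have the same efficiency, so bin-by-bin weights cancel in $F_2$.

As $\bar n\to\infty$, the reconstructed multiplicities are proportional to $(1\pm\delta)e^{\mp K\delta}$. The true value $F_2=1+\delta^2$ is thus measured as

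$$1+\tanh^2(\operatorname{artanh}\delta-K\delta)=1+(1-K)^2\delta^2+O(\delta^4).$$

A load of $0.1$ removes 19% of a small signal.

### 3.2 Arbitrary losses

Fix a true event $X$. For a step inside $X$, define

$$p(T)=c(T)\,\frac{\pi(A\cup\{x\}|X)}{\pi(A|X)},\qquad T\subseteq X\setminus D.$$

Möbius inversion of (6) gives $\sum_{T\subseteq X\setminus D}c(T)=\pi(A|X)/\pi(A\cup\{x\}|X)$. Hence $\sum_Tp(T)=1$, although $p(T)$ may be negative.

Each step adds one track to $A$, so every path terminates. Along a path the ratios of $\pi$ telescope. The total $p$-weight of the paths from $(\emptyset,S)$ to $(C,C)$ is therefore

$$\mu_S^X(C)=w(S,C)\,\pi(C|X),\qquad\text{and}\qquad\sum_{S\subseteq C\subseteq X}\mu_S^X(C)=1. \tag{8}$$

**Lemma.** *Suppose that positive numbers $s_x,t_x$ satisfy $t_x\sum_T|p(T)|\prod_{y\in T}s_y\le s_x$ in every state whose next track is $x$. Then*

$$\sum_C|\mu_S^X(C)|\prod_{x\in C}t_x\le\prod_{x\in S}s_x.$$

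*Proof.* Let $U(A,D)$ be the sum, over all continuations from $(A,D)$, of the product of the factors $t_x|p(T)|$. We show that $U(A,D)\le\prod_{y\in D\setminus A}s_y$ by downward induction on $|A|$. Both sides equal 1 when $A=D$. Otherwise

$$U(A,D)\le t_x\sum_T|p(T)|\prod_{y\in T}s_y\prod_{y\in D\setminus(A\cup\{x\})}s_y\le\prod_{y\in D\setminus A}s_y.$$

A path from $(\emptyset,S)$ to $(C,C)$ processes each track of $C$ once, so the sum in the Lemma is at most $U(\emptyset,S)$. ∎

**Theorem 1.**

*(a) For every loss mechanism and every $X$, $E[\hat H_q|X]=H_q(X)$. No other function of $Y$ has this property.*

*(b) Suppose that the efficiency on $X$ is at least $\epsilon$, and that for some $s,t\ge1$*

$$\sum_T|p(T)|\,s^{|T|}\le s/t\quad\text{in every state.} \tag{9}$$

*Then*

$$\big|E[\hat H_q^L|X]-H_q\big|\le s^qt^{-L-1}H_q,\qquad E\big[(\hat H_q^L)^2|X\big]\le s^{2q}\max\{1,(t^2\epsilon)^{-L}\}\,H_q^2.$$

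*In particular, if $t^2\epsilon\ge1$, the exact correction satisfies $E[\hat H_q^2|X]\le s^{2q}H_q^2$.*

*Proof.* (a) Set $W_S=0$ when $S\not\subseteq Y$. For $S\subseteq X$ and $L=\infty$, (8) gives $E[W_S|X]=\sum_Cw(S,C)\pi(C|X)=1$. Now sum over $S\in\mathcal S_q(X)$.

The difference $g$ of two unbiased corrections satisfies $\sum_{Y\subseteq X}P(Y|X)g(Y)=0$ for all $X$. Since $P(X|X)=\pi(X|X)>0$, induction on $|X|$ gives $g=0$.

(b) The Lemma gives $\sum_C|\mu_S^X(C)|t^{|C|}\le s^q$. The bias of $W_S$ is $-\sum_{|C|>L}\mu_S^X(C)$, which proves the first bound.

The term $w(S,C)\mathbf 1[C\subseteq Y]$ has root mean square

$$|\mu_S^X(C)|\,\pi(C|X)^{-1/2}\le|\mu_S^X(C)|\,\epsilon^{-|C|/2}.$$

For $|C|\le L$ we have $\epsilon^{-|C|/2}\le t^{|C|}\max\{1,(t^2\epsilon)^{-L/2}\}$. Minkowski's inequality, applied to the sums over $C$ and $S$, gives the second bound. ∎

These bounds translate directly into sample sizes. Suppose that every event has relative bias at most $b$ and second moment at most $VH_q^2$. For $N$ independent events, the sample mean of $\hat H_q^L$ then has relative root-mean-square error at most

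$$b+\sqrt{V\chi_q/N},\qquad \chi_q=\langle H_q^2\rangle/\langle H_q\rangle^2. \tag{10}$$

The factor $\chi_q$ is a property of the true events. It also governs a perfect detector, whose error is $\sqrt{(\chi_q-1)/N}$. Chebyshev's inequality for $H_q$ and $H_1$ carries (10) over to the ratio $F_q$.

**Linear multiplicity dependence.** Let the losses be binomial with efficiency $\epsilon_n=\epsilon_0-\beta n>0$, where $\beta>0$. This is the case that requires truncation in [10]. Put $K=\beta n/\epsilon_n$.

For $|T|=j$ and $|D|=d$, (6) is the forward difference $j!\beta^j/(\epsilon_d\cdots\epsilon_{d+j})$, so $p\ge0$. Summing (6) over all $T$ that contain a given $j$-element set gives the same difference at $d=n-j$. Hence

$$\sum_Tp(T)\binom{|T|}{j}=\binom{n-d}{j}\frac{j!\,\beta^j}{\epsilon_{n-j}\cdots\epsilon_{n-1}}\le K^j.$$

Expanding in powers of $s-1$ gives $\sum_Tp(T)s^{|T|}\le[1-K(s-1)]^{-1}$ for $1\le s<1+1/K$. For $K<1$, condition (9) therefore holds with

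$$s=\frac{1+K}{2K},\qquad t=\frac{(1+K)^2}{4K}>1.$$

Any upper bound on $K$ that is below 1 may be used in its place. The condition $K<1$ says that the mean reconstructed multiplicity $n\epsilon_n$ still increases with $n$. For $\epsilon_n=0.72-0.0005\,n$, used in [9], one has $t^2\epsilon_n\ge1$ for all $n\le350$.

### 3.3 Shadowing detectors

For a set $Z$ of tracks, draw each arrow $x\to y$ independently with probability $k(x,y)$. Let $C_S(Z)$ consist of $S$ and all tracks that can be reached from $S$ along arrows.

**Theorem 2.** *Consider a shadowing detector.*

*(a) The weights are averages over arrows drawn among the reconstructed tracks:*

$$W_S=E_{\rm arrows}\left[\frac{\mathbf 1[\,|C_S(Y)|\le L\,]}{\pi(C_S(Y)\,|\,Y)}\right]. \tag{11}$$

*The bias is exactly*

$$E[\hat H_q^L|X]-H_q=-q!\sum_{S\in\mathcal S_q(X)}P(|C_S(X)|>L).$$

*(b) Let the efficiency on $X$ be at least $\epsilon$ and the load at most $K\in(0,1)$. Put $\gamma=Ke^{1-K}<1$. Then*

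$$0\le H_q-E[\hat H_q^L|X]\le e^q\gamma^{L+1-q}H_q,\qquad E\big[(\hat H_q^L)^2|X\big]\le\epsilon^{-L}H_q^2.$$

*(c) If in addition $\gamma\le\sqrt\epsilon$, then $E[\hat H_q^2|X]\le(e^2/\epsilon)^qH_q^2$.*

*Proof.* By (3), for $Z\supseteq D$ the ratio $\pi(A|Z)/\pi(A\cup\{x\}|Z)$ equals its value at $Z=D$ multiplied by

$$\prod_{y\in Z\setminus D}\Big(1+\frac{k(x,y)}{1-k(x,y)}\Big).$$

Expanding this product identifies $c(T)$ and gives

$$p(T)=\prod_{y\in T}k(x,y)\prod_{y\in X\setminus(D\cup T)}\big(1-k(x,y)\big).$$

A step thus reveals the arrows from $x$ to the tracks not yet found. Each $x$ is processed once, so $\mu_S^X$ is the law of $C_S(X)$. This gives the bias formula.

Since $w(S,C)$ does not depend on the surrounding event, (8) can also be applied to $Y$. It gives $w(S,C)=\mu_S^Y(C)/\pi(C|Y)$, which is (11).

For $s_y\ge1$,

$$\sum_Tp(T)\prod_{y\in T}s_y\le\exp\Big(\sum_yk(x,y)(s_y-1)\Big). \tag{12}$$

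So (9) holds whenever $e^{K(s-1)}\le s/t$. We apply Theorem 1(b) three times.

- The choice $s=1/K$, $t=1/\gamma$ gives the bias bound, since $K^{-q}\le e^q\gamma^{-q}$.
- The choice $s=t=1$ gives the second moment in (b).
- For (c), take $t=\epsilon^{-1/2}$ and $s=e^{1-K}t$. Then $Ks\le1$, so $e^{K(s-1)}\le e^{1-K}=s/t$. ∎

**Corollary.** *Consider a shadowing detector with efficiency at least $\epsilon$ on all events. Let $\chi=\max(\chi_1,\chi_q)$, and require relative accuracy $\delta$ for $F_q(M)$ at a fixed confidence level.*

- *If $\epsilon\ge0.63$, then $N=O(\chi\,\delta^{-2})$ events suffice, with no cutoff.*
- *If $\epsilon>1/e$, then $N=O(\chi\,\delta^{-2-\lambda})$ events suffice, where $\lambda=\ln\epsilon/\ln\gamma$ and $\gamma=e\epsilon\ln(1/\epsilon)$.*

*The constants depend only on $q$, $\epsilon$ and the confidence level.*

*Proof.* By (5) we may take $K=\ln(1/\epsilon)$, which is below 1 when $\epsilon>1/e$. For $\epsilon\ge0.63$ we have $\gamma<0.792<\sqrt\epsilon$, so Theorem 2(c) and (10) apply. For the second statement, choose the smallest $L$ with $e^q\gamma^{L+1-q}\le\delta$. Then $\epsilon^{-L}=O(\delta^{-\lambda})$, and Theorem 2(b) and (10) apply. ∎

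**Practical rule.** The average in (11) need not be computed.

1. Draw the arrows once among the reconstructed tracks.
2. For each $q$-tuple $S$ in a bin, find its cluster $C$.
3. Weight the tuple by $1/\pi(C|Y)$, or by zero if $|C|>L$. Under (4) this weight is $\prod_{x\in C}1/\epsilon_x(Y)$.

The rule uses only reconstructed tracks and has the same mean as (7). Under (4) its cost is polynomial in $|Y|$.

By (3), $\pi(C|Y)\ge\pi(C|X)$. The mean square of one weight is therefore

$$\sum_{|C|\le L}w(S,C)\,E\Big[\frac{\mathbf 1[C\subseteq Y]}{\pi(C|Y)}\,\Big|\,X\Big]\le\sum_{|C|\le L}\mu_S^X(C)\,\epsilon^{-|C|}.$$

So Theorem 2(b) and the second part of the Corollary hold for a single draw.

If $\epsilon\ge0.7$, no cutoff is needed either. In that case $K=\ln(1/\epsilon)$ gives $\gamma\le\epsilon$. The Lemma with $t=1/\epsilon$ and $s=e^{1-K}/\epsilon$ then bounds the last sum by $(e/\epsilon)^q$.

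### 3.4 High-multiplicity events

The noise of the binomial correction averages out within a large event. For weak pairwise shadowing the same is true of (7), at every load below 1.

**Theorem 3.** *Assume independent shadowing with efficiency at least $\epsilon$ on $X$, and put $v=1/\epsilon-1$. Suppose that $k\le\kappa$ and that all row and column sums of $k$ on $X$ are at most $K<1$. If $4v\kappa L\le(1-K)^2$, then*

$$\operatorname{Var}(\hat H_q^L|X)\le\frac{2q^2v\,(2/\epsilon)^{q-1}}{(1-K)^2}\;H_q\max_{i:\,n_i\ge1}f_{q-1}(n_i-1).$$

*Proof.* By (4) and (8),

$$\operatorname{Cov}(W_S,W_{S'})=\sum_{|C|,|B|\le L}\mu_S^X(C)\,\mu_{S'}^X(B)\Big(\prod_{x\in C\cap B}\epsilon_x(X)^{-1}-1\Big). \tag{13}$$

All terms are non-negative, so the restriction on $|C|$ may be dropped for an upper bound.

Fix $B$. Put $t_x=1/\epsilon$ on $B$ and $t_x=1$ elsewhere, and let $\rho=2/(1+K)$. Consider the increasing map

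$$s_x\mapsto t_xe^{h_x},\qquad h_x=\sum_yk(x,y)(s_y-1).$$

On the box $1\le s_x\le\rho t_x$,

$$h_x\le K(\rho-1)+\rho v\kappa L\le\frac{1-K}{2}=1-\frac1\rho\le\ln\rho.$$

The map therefore preserves the box, and iteration from $s=1$ converges to a fixed point. At this point

$$s_x-1=(t_x-1)e^{h_x}+e^{h_x}-1\le\rho v\,\mathbf 1[x\in B]+\rho h_x.$$

Summing over $x$ and using the column sums gives

$$\sum_x(s_x-1)\le\frac{\rho v|B|}{1-\rho K}=\frac{2v|B|}{1-K}.$$

By (12) and the Lemma, the sum over $C$ in (13) is at most

$$\prod_{x\in S}s_x-1\le(2/\epsilon)^{q-1}\sum_{x\in S}(s_x-1).$$

Each track belongs to at most $R=\max_i\binom{n_i-1}{q-1}$ of the sets $S$. The expected number of directed paths of length $\ell$ from a track is at most $K^\ell$, so the mean of $|B|$ under $\mu_{S'}^X$ is at most $q/(1-K)$. There are $H_q/q!$ sets $S'$. Altogether,

$$\operatorname{Var}(\hat H_q^L|X)\le(q!)^2\cdot\frac{H_q}{q!}\cdot\frac{q}{1-K}\cdot\Big(\frac2\epsilon\Big)^{q-1}R\cdot\frac{2v}{1-K},$$

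which is the stated bound. ∎

For equally filled bins, the relative variance is thus at most $2q^2v(2/\epsilon)^{q-1}/[(1-K)^2n]$. For a binomial detector of efficiency $\epsilon$, the terms linear in the detection indicators already contribute $q^2v/n$. Shadowing therefore costs at most a constant factor.

For occupancy effects, $\kappa=O(1/n)$. The cutoff $L$ can then be proportional to $n$, and by Theorem 2(b) the bias is exponentially small in $n$.

### 3.5 Beyond the threshold

The turning over of the mean count does not by itself rule out a correction, because higher moments might resolve the ambiguity. The next result shows that the whole distribution becomes ambiguous.

**Theorem 4.** *Fix $K>1$, $\epsilon_0\in(0,1]$ and $q\ge2$. There are constants $d,c_0>0$ such that the following holds for all large $n$. For the detector (4) with constant $\epsilon_0$ and $k=K/n$, there are two ensembles of events with at most $n$ tracks such that:*

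- *their true values of $F_q(M)$ differ by at least $d$ for every $M$;*
- *the laws of their reconstructed events differ by at most $e^{-c_0n}$ in total variation.*

*Consequently, any estimator based on $N$ events errs by at least $d/2$, with probability at least $(1-Ne^{-c_0n})/2$, on one of the two ensembles.*

All efficiencies here are at least $\epsilon_0e^{-K}-o(1)$. Taking $\epsilon_0=1$ and $K$ close to 1 covers every $\epsilon<1/e$. For fixed $M$, both ensembles constructed below have bounded $\chi$. The threshold in the Corollary is therefore sharp.

*Proof.* Draw arrows among $n$ tracks with probability $k$. Call a track with no outgoing arrow a *sink*, and keep each sink with probability $\epsilon_0$. This realizes the response (4). Below, "almost certain" means that the probability of failure is exponentially small in $n$.

**Step 1. For some $a>0$, a directed cycle longer than $an$ is almost certain.** We use the depth-first argument of [18]. Choose $1<K_2<K_1<K$. The arrows can be coupled to contain two independent rounds, with probabilities $K_1/n$ and $(K-K_1)/n$.

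Run a depth-first search on the first round. It tests one new ordered pair at a time, and each success visits a new track. Its stack is a directed path. Every pair from a finished track to an unvisited track has been tested.

Choose $a_0>0$ with $K_2(1-K_2a_0)>1$, and put $j=\lceil K_2a_0n\rceil$. By the Chernoff bound, $a_0n^2$ tests almost certainly contain $j$ successes. So the search reaches exactly $j$ visited tracks within that many tests.

At that moment at most $a_0n^2/(n-j)$ tracks are finished. The stack therefore has length at least

$$a_0n\Big(K_2-\frac1{1-K_2a_0}\Big)-O(1)\ge4an$$

for some $a>0$. The second round contains an arrow from the last $\lceil an\rceil$ tracks of this path to the first $\lceil an\rceil$, except with probability at most $e^{-(K-K_1)a^2n}$. This closes a cycle longer than $an$. We call such cycles *long*.

**Step 2. The sinks come from a smaller event.** Let $Z$ be the set of tracks from which no long cycle can be reached. Then $Z=Z_0$ holds exactly when:

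- (i) no arrow leaves $Z_0$;
- (ii) every track outside $Z_0$ reaches a long cycle within the complement of $Z_0$;
- (iii) $Z_0$ contains no long cycle.

These conditions involve disjoint sets of arrows, so they are independent. Given $Z=Z_0$ with $|Z_0|=m$, the arrows inside $Z_0$ are those of an $m$-track event, conditioned only on (iii). By (i) and (ii), the sinks of that event are exactly the sinks of the full event.

**Step 3. The smaller event has load below 1.** Put $r=(1-k)^{n-m}$. Condition (i) has probability $r^m$. Condition (ii) requires each outside track to have an arrow to another outside track, so its probability is at most $(1-r)^{n-m}$. By Hoeffding's inequality,

$$P(|Z|=m)\le\binom nm r^m(1-r)^{n-m}\le e^{-2n(m/n-r)^2},\qquad r=e^{-K(1-m/n)}+O(1/n).$$

The strictly convex function $e^{-K(1-z)}-z$ vanishes only at $z=1$ and at one point $\xi\in(0,1)$. Its slope at $\xi$ is $K\xi-1<0$.

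By Step 1, $|Z|\le(1-a)n$ is almost certain. Fix $0<\alpha<\xi$ with $K(\xi+\alpha)<1$. Summing the last bound over $m$ shows that $\big||Z|/n-\xi\big|<\alpha$ is almost certain.

For $m$ in this window, an unconditioned $m$-track event contains a long cycle with probability at most $\sum_{\ell>an}(mk)^\ell$, which is exponentially small. The conditioning on (iii) can thus be removed.

Let $\nu$ be the law of $|Z|$ conditioned on the window. We have shown that true multiplicity $n$, and true multiplicity drawn from $\nu$, give reconstructed multiplicities whose laws are exponentially close in total variation.

**Step 4. The two ensembles.** Place the tracks independently and uniformly. In the first ensemble, the multiplicity has law $\nu$. In the second, it equals $n$ with probability $1/2$ and otherwise has law $\nu$.

Given their number, the reconstructed tracks are independent and uniform in both ensembles. By Step 3, the laws of the reconstructed events are exponentially close.

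For every $M$, the true moment is $F_q=\langle f_q(|X|)\rangle/\langle|X|\rangle^q$. As $n\to\infty$ and then $\alpha\to0$, its two values tend to

$$1\qquad\text{and}\qquad\frac{2^{q-1}(1+\xi^q)}{(1+\xi)^q}>1.$$

Fixing $\alpha$ small enough gives $d>0$.

Finally, samples of $N$ events differ by at most $Ne^{-c_0n}$ in total variation. An estimate cannot be closer than $d/2$ to both true values, so the two error probabilities sum to at least $1-Ne^{-c_0n}$. ∎

## 4 Conclusions

The bin-by-bin correction of NFM is the leading term of the cluster sum (7). The full sum corrects the factorial moments without bias for any known loss mechanism under which a complete event can be reconstructed. For shadowing detectors it amounts to weighting each tuple by the inverse efficiency of a random cluster of reconstructed tracks.

For these detectors, efficiencies of at least 63% allow the usual $N^{-1/2}$ precision, with constants independent of the multiplicity and the binning. With a cutoff, a multiplicity-independent sample size suffices for every efficiency bound above $1/e$. Below $1/e$, no method can guarantee this.

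The error bounds refer to the worst efficiency in an event, so pairs that can never be resolved are excluded. Fake tracks, split tracks, bin migration and uncertainty in the response are not treated. It remains open whether the rate $N^{-1/2}$ can be reached for every shadowing detector with $1/e<\epsilon<0.63$.

## References

[1] A. Bialas and R. Peschanski, Nucl. Phys. B 273, 703 (1986).

[2] R. C. Hwa and C. B. Yang, Phys. Rev. C 85, 044914 (2012).

[3] S. Sharma and R. Gupta, *Intermittency Analysis of Toy Monte Carlo Events*, SciPost Phys. Proc. 10, 024 (2022), arXiv:2110.11901.

[4] S. Sharma, S. K. Malik, Z. Banoo and R. Gupta, arXiv:2309.07712.

[5] J. Wu et al., arXiv:2104.11524.

[6] X. Luo and T. Nonaka, arXiv:1812.10303.

[7] S. Lv et al., arXiv:2610.23460.

[8] *Cumulants of the multiplicity distributions of identified particles measured in heavy-ion collisions by HADES*, arXiv:2510.15353.

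[9] A. Bzdak, R. Holzmann and V. Koch, arXiv:1603.09057.

[10] T. Nonaka, M. Kitazawa and S. Esumi, arXiv:1805.00279.

[11] S. Esumi, K. Nakagawa and T. Nonaka, Nucl. Instrum. Meth. A 987, 164802 (2021).

[12] D. G. Horvitz and D. J. Thompson, J. Am. Stat. Assoc. 47, 663 (1952).

[13] R. Kotecký and D. Preiss, Commun. Math. Phys. 103, 491 (1986).

[14] F. Ball, Adv. Appl. Probab. 18, 289 (1986).

[15] R. M. Karp, Random Struct. Algorithms 1, 73 (1990).

[16] G. F. Knoll, *Radiation Detection and Measurement*, 4th ed., Wiley (2010).

[17] J. Teichmann, F. Ballani and K. G. van den Boogaart, arXiv:1209.2566.

[18] M. Krivelevich and B. Sudakov, Random Struct. Algorithms 43, 131 (2013).
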